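\documentclass[12pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{cite}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem*{arguments}{Heuristic arguments}

\numberwithin{equation}{section}

\newcommand{\e}{^\varepsilon}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Hper}{\mathbf{H}_{\mathrm{per}}}
\newcommand{\mean}[2]{\langle #1\rangle_{#2}}

\begin{document}

\noindent{\huge Preassigned spectral gaps of periodic elliptic\\[4pt]
operators: a short proof}
\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
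\end{center}

\noindent{\small\textbf{Abstract.}
We consider the operators $-\mathbf{b}^{-1}\mathrm{div}(\mathbf{a}\nabla)$ in
$\R^n$, $n\geq2$, with periodic coefficients. Khrabustovskyi proved by
homogenization methods that, for suitable step functions $\mathbf{a}\e$ and
$\mathbf{b}$, the spectral gaps in $[0,L]$ converge to any $m$ preassigned
intervals. We give a short elementary proof of this theorem. The Floquet
eigenvalues are compared directly with those of an $(m+1)\times(m+1)$ matrix,
using only the min-max principle, the divergence theorem, and the Poincar\'e
and trace inequalities on fixed domains. The proof also gives the rate of
convergence $O(\eps)$.}
\bigskip

\section*{Introduction}

By a theorem of Colin de Verdi\`ere \cite{CdV}, finitely many eigenvalues of
the Laplacian on a compact manifold can be prescribed at will. For periodic
operators it is natural to prescribe spectral gaps instead. Khrabustovskyi did
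this, in an asymptotic sense, for periodic manifolds in \cite{Kh12} and for
elliptic operators in $\R^n$ in \cite{Kh13}. The purpose of this note is to
give a short proof of the latter result.

Let $\Hper$ be the class of measurable $\mathbb{Z}^n$-periodic functions on
$\R^n$ that lie between two positive constants. For
$\mathbf{a},\mathbf{b}\in\Hper$ we understand
$$\mathbf{A}=-\mathbf{b}^{-1}\mathrm{div}(\mathbf{a}\nabla)$$
as the self-adjoint operator in $L_2(\R^n,\mathbf{b}\,dx)$ generated by the
form $\int_{\R^n}\mathbf{a}|\nabla u|^2dx$ with domain $H^1(\R^n)$. Its
spectrum $\sigma(\mathbf{A})$ is a union of compact intervals, the
\emph{bands}. The bounded components of $\R\setminus\sigma(\mathbf{A})$ are the
\emph{gaps}. The theorem of \cite{Kh13} reads as follows.

\begin{theorem}[Main Theorem]\label{th0}
Let $n\geq2$, $m\geq1$ and
\begin{equation}\label{intervals}
0<\al_1<\be_1<\al_2<\dots<\al_m<\be_m<L.
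\end{equation}
There are step functions $\mathbf{a}\e,\mathbf{b}\in\Hper$, each with at most
$m+1$ values and with $\mathbf{b}$ independent of $\eps$, such that for all
small $\eps>0$ the operator
$\mathbf{A}\e=-\mathbf{b}^{-1}\mathrm{div}(\mathbf{a}\e\nabla)$ satisfies
$$
\sigma(\mathbf{A}\e)\cap[0,L]=[0,L]\setminus\bigcup_{j=1}^m(\al_j\e,\be_j\e),
$$
where $\al_j\e\to\al_j$ and $\be_j\e\to\be_j$ as $\eps\to0$ for
$j=1,\dots,m$.
\end{theorem}

\begin{remark}
Opening gaps by high contrast is a well-established method; see \cite{HL} and
the survey \cite{HP}. The proof in \cite{Kh13} introduces a homogenized
operator, builds test functions from cell correctors and a partition of unity,
applies an abstract theorem on spectral convergence, establishes Hausdorff
convergence of the spectra, and finally counts the gaps.

Later papers on other classes of operators work on a single period cell. They
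treat Neumann Laplacians in domains with resonators \cite{Kh14,KK}, quantum
graphs \cite{BK,Kh20}, and $\delta'$-interactions on surfaces \cite{EK}, and
they enclose the band edges between the eigenvalues of four problems: Neumann,
periodic, antiperiodic and Dirichlet. The closest to our argument is the paper
of Exner and Khrabustovskyi \cite{EK}. From it we take the plan of comparing
cell eigenvalues with those of a matrix by means of averages and the min-max
principle, a comparison that rests there on a lemma of Exner and Post
\cite{EP}. The matrix itself appears in \cite{BK}.

The interfaces in \cite{EK} have no thickness. For the operators $\mathbf{A}\e$
one has to deal with thin layers in which ellipticity degenerates. Our
contribution is Lemma~\ref{lm3}, which does this with one dilation and one
application of the divergence theorem. It also uses the mean value over the
boundary of the cell, so that a single estimate serves all quasimomenta and
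the Neumann and Dirichlet problems are not needed. No result of the papers
just listed is used in the proof.
\end{remark}

We keep the construction of \cite{Kh13}. The unit cell contains $m$ balls, each
lined with a shell of thickness $d\leq\eps^2$. The coefficient $\mathbf{a}\e$
is of order $d$ in the shells and equals $\eps^{-2}$ elsewhere.

\begin{arguments}
A function of bounded energy is close to a constant $c_0$ outside the balls
and to a constant $c_j$ inside the $j$-th shell. The cell therefore behaves
like $m$ masses attached by springs to a central mass. Under periodic boundary
conditions the central mass is free, and under antiperiodic ones it is
clamped. We choose the masses and springs so that the free system has
eigenvalues $0,\be_1,\dots,\be_m$ and the clamped one has eigenvalues
$\al_1,\dots,\al_m$. These should be the lower and the upper band edges,
respectively.
\end{arguments}

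\section{Construction of the operators $\mathbf{A}\e$ and main result}
\label{sec1}

The rational function below has simple poles and tends to $1$ at infinity, so
its partial fraction expansion is
\begin{equation}\label{F}
\mathcal{F}(\lambda):=\prod_{i=1}^m\frac{\be_i-\lambda}{\al_i-\lambda}
=1+\sum_{j=1}^m\frac{\rho_j}{\al_j-\lambda},\qquad
\rho_j=(\be_j-\al_j)\prod_{i\neq j}\frac{\be_i-\al_j}{\al_i-\al_j}.
\end{equation}
By \eqref{intervals} every factor in $\rho_j$ is positive.

Let $Y=(0,1)^n$. Fix open balls $B_j=\{|x-x_j|<r\}$, $j=1,\dots,m$, whose
closures are disjoint and lie in $Y$. Since $n\geq2$, the Lipschitz domain
$F=Y\setminus\bigcup_j\overline{B_j}$ is connected. For $0<\eps\leq\sqrt{r/2}$
choose any $d=d(\eps)\in(0,\eps^2]$, for instance $d=\eps^2$, and put
$$
B_j\e=\{|x-x_j|<r-d\},\qquad G_j\e=B_j\setminus B_j\e .
$$
We write $|\cdot|$ for both volume and surface area. Note that
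$|G_j\e|\leq d\,|\partial B_j|$. Set
\begin{equation}\label{ajbj}
a_j=\frac{|F|\rho_j}{|\partial B_j|},\qquad
b_j=\frac{|F|\rho_j}{\al_j|B_j|},
\end{equation}
define on $[0,1)^n$
$$
\mathbf{a}\e=\begin{cases}a_jd&\text{in }G_j\e,\\
\eps^{-2}&\text{elsewhere,}\end{cases}
\qquad\qquad
\mathbf{b}=\begin{cases}b_j&\text{in }B_j,\\
1&\text{elsewhere,}\end{cases}
$$
and extend these functions periodically. They belong to $\Hper$ and take at
most $m+1$ values, and $\mathbf{b}$ does not depend on $\eps$. Hence
Theorem~\ref{th0} is contained in the following statement.

\begin{theorem}\label{th1}
There are constants $C,\Lambda>0$ such that, for all small $\eps$,
$$
\sigma(\mathbf{A}\e)\cap[0,\Lambda\eps^{-2}]
=[0,\Lambda\eps^{-2}]\setminus\bigcup_{j=1}^m(\al_j\e,\be_j\e),
\qquad
|\al_j\e-\al_j|+|\be_j\e-\be_j|\leq C\eps .
$$
\end{theorem}

\begin{remark}
The choice $d=\eps^{\gamma-1}$ with $\gamma>3$ gives exactly the operators of
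\cite{Kh13}, and \eqref{ajbj} agrees with the formulae found there.
\end{remark}

Section~\ref{sec2} lists the standard facts that we use. Section~\ref{sec3}
contains three lemmas, and Section~\ref{sec4} deduces Theorem~\ref{th1} from
them. Section~\ref{sec5} is a supplement and is not needed for the Main
Theorem.

\section{Preliminaries: spaces and quadratic forms}\label{sec2}

The letter $C$ denotes positive constants that depend neither on $\eps$ and
$d$ nor on the function being estimated. If $\Omega$ is a domain or a surface,
then $\mean{u}{\Omega}$ is the mean value of $u$ over $\Omega$ and
$\|u\|_\Omega$ is its unweighted $L_2$-norm. For $u\in H^1(Y)$ we put
$$
\|u\|^2=\int_Y\mathbf{b}|u|^2dx,\qquad
\eta\e[u]=\int_Y\mathbf{a}\e|\nabla u|^2dx .
$$
On a bounded connected Lipschitz domain $\Omega$, the Poincar\'e and trace
inequalities give
\begin{equation}\label{PT}
\|u-\mean{u}{\Omega}\|_\Omega+\|u-\mean{u}{\Omega}\|_{\partial\Omega}
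\leq C\|\nabla u\|_\Omega,\qquad u\in H^1(\Omega).
\end{equation}
We apply this only to the fixed domains $F$ and $B_j$.

Let $\mathbb{T}^n=\{\theta\in\CC^n:|\theta_1|=\dots=|\theta_n|=1\}$. For
$\theta\in\mathbb{T}^n$, let $H^1_\theta(Y)$ consist of those $u\in H^1(Y)$
that satisfy $u(x+e_i)=\theta_iu(x)$ on the face of $Y$ opposite to the
coordinate vector $e_i$ (the face through the origin orthogonal to $e_i$), for
$i=1,\dots,n$. The points $\theta=\pm\mathbf{1}=\pm(1,\dots,1)$ give the
periodic and the antiperiodic functions. The form $\eta\e$ on $H^1_\theta(Y)$
generates an operator in $L_2(Y,\mathbf{b}\,dx)$ with compact resolvent. Its
eigenvalues are given by the min-max principle \cite[Section XIII.1]{RS}:
$$
\lambda_k\e(\theta)=\min_{\substack{V\subset H^1_\theta(Y)\\ \dim V=k}}\
\max_{0\neq u\in V}\frac{\eta\e[u]}{\|u\|^2},\qquad k=1,2,\dots
$$
We need the basic theorem of Floquet--Bloch theory.

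\begin{theorem*}[see \cite{Ku,BHPW}]
Each function $\lambda_k\e$ is continuous on $\mathbb{T}^n$, and
\begin{equation}\label{floquet}
\sigma(\mathbf{A}\e)=\bigcup_{k\geq1}[\be_{k-1}\e,\al_k\e],\qquad
\text{where}\quad
\be_{k-1}\e:=\min_{\theta}\lambda_k\e(\theta),\quad
\al_k\e:=\max_{\theta}\lambda_k\e(\theta).
\end{equation}
\end{theorem*}

Finally, we identify a vector $c=(c_0,\dots,c_m)\in\CC^{m+1}$ with the step
function equal to $c_0$ in $F$ and to $c_j$ in $B_j$, and we introduce a form
$\eta^0$ on such vectors. By \eqref{ajbj},
\begin{equation}\label{model}
\|c\|^2=|F|\Big(|c_0|^2+\sum_{j=1}^m\frac{\rho_j}{\al_j}|c_j|^2\Big),\qquad
\eta^0[c]:=\sum_{j=1}^ma_j|\partial B_j|\,|c_j-c_0|^2
=|F|\sum_{j=1}^m\rho_j|c_j-c_0|^2 .
\end{equation}

\section{Auxiliary lemmas}\label{sec3}

\begin{lemma}\label{lm1}
With respect to the norm $\|\cdot\|$, the form $\eta^0$ has eigenvalues
$0,\be_1,\dots,\be_m$ on $\CC^{m+1}$. Its restriction to the subspace
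$\{c_0=0\}$ has eigenvalues $\al_1,\dots,\al_m$, with the coordinate vectors as
eigenvectors.
\end{lemma}

\begin{proof}
The second claim is read off from \eqref{model}. On $\CC^{m+1}$ the eigenvalue
equations are
$$
\al_j(c_j-c_0)=\lambda c_j\quad(j=1,\dots,m),\qquad
\sum_{j=1}^m\rho_j(c_0-c_j)=\lambda c_0 .
$$
The vector with $c_0=1$ and $c_j=\al_j/(\al_j-\lambda)$ satisfies the first $m$
of them, and by \eqref{F} it turns the last one into
$\lambda\mathcal{F}(\lambda)=0$. Thus the $m+1$ distinct numbers
$0,\be_1,\dots,\be_m$ are eigenvalues.
\end{proof}

The next two lemmas pass from vectors to functions and back.

\begin{lemma}\label{lm2}
There is a linear map $J:\CC^{m+1}\to H^1(Y)$ such that $Jc=c_0$ in $F$ and
$$
\eta\e[Jc]\leq\eta^0[c],\qquad \|c\|^2\leq(1+C\eps)\|Jc\|^2 .
$$
\end{lemma}

\begin{proof}
Let $Jc$ be the continuous function that equals $c_0$ in $F$, equals $c_j$ in
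$B_j\e$, and is affine in $|x-x_j|$ in $G_j\e$. Then
$$
\eta\e[Jc]=\sum_{j=1}^ma_jd\,|G_j\e|\,\frac{|c_j-c_0|^2}{d^2}\leq\eta^0[c].
$$
Dropping the shells from the integral gives
$\|Jc\|^2\geq(1-d/r)^n\|c\|^2$.
\end{proof}

\begin{lemma}\label{lm3}
For $u\in H^1(Y)$ let
$Pu=\big(\mean{u}{\partial Y},\mean{u}{B_1},\dots,\mean{u}{B_m}\big)
\in\CC^{m+1}$. Then
$$
\|u-Pu\|\leq C\eps\sqrt{\eta\e[u]},\qquad
\eta^0[Pu]\leq(1+C\eps)\,\eta\e[u].
$$
\end{lemma}

\begin{proof}
By density we may assume that $u\in C^\infty(\overline Y)$. Write $c=Pu$ and
$E=\sqrt{\eta\e[u]}$. By the definition of $\mathbf{a}\e$,
\begin{equation}\label{grad}
\|\nabla u\|_F\leq\eps E,\qquad
\|\nabla u\|_{B_j\e}\leq\eps E,\qquad
\sum_{j=1}^ma_jd\,\|\nabla u\|^2_{G_j\e}\leq E^2 .
\end{equation}
Since $\partial Y$ and $\partial B_j$ are parts of $\partial F$, inequality
\eqref{PT} shows that both $c_0$ and $\mean{u}{\partial B_j}$ are within
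$C\|\nabla u\|_F$ of $\mean{u}{F}$. Therefore
\begin{equation}\label{outside}
\|u-c_0\|_F+|\mean{u}{\partial B_j}-c_0|\leq C\eps E .
\end{equation}
Now fix $j$ and place the origin at $x_j$.

\emph{The first estimate.} Put $t=1-d/r\geq1/2$ and $v(x)=u(tx)$ for
$x\in B_j$. As $tB_j=B_j\e$, the function $v$ does not involve the values of
$u$ in the shell, and \eqref{PT} gives
$$
\|v-\mean{v}{B_j}\|_{B_j}\leq C\|\nabla v\|_{B_j}
\leq C\|\nabla u\|_{B_j\e}\leq C\eps E .
$$
From $u(x)-v(x)=\int_t^1x\cdot(\nabla u)(sx)\,ds$, Minkowski's inequality and
\eqref{grad} we get
$$
\|u-v\|_{B_j}\leq r(1-t)\,t^{-n/2}\|\nabla u\|_{B_j}
\leq Cd\,\|\nabla u\|_{B_j}\leq C\sqrt d\,E\leq C\eps E .
$$
The mean value is the best constant approximation in $L_2$, so
$$
\|u-c_j\|_{B_j}\leq\|u-\mean{v}{B_j}\|_{B_j}\leq C\eps E .
$$
Together with \eqref{outside}, this proves the first estimate.\footnote{The
bound on $B_j$ is an instance of the Poincar\'e inequality weighted by the
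distance to the boundary \cite{BS}.}

\emph{The second estimate.} The divergence theorem for the field $u(x)\,x/r$,
with $n|B_j|=r|\partial B_j|$, gives
$$
|\partial B_j|\,\big(\mean{u}{\partial B_j}-c_j\big)
=\int_{B_j}\frac xr\cdot\nabla u\,dx .
$$
Here $|x/r|\leq1$. Applying the Cauchy--Schwarz inequality separately on
$G_j\e$ and on $B_j\e$, we obtain
$$
|\partial B_j|\,|\mean{u}{\partial B_j}-c_j|
\leq\sqrt{d\,|\partial B_j|}\;\|\nabla u\|_{G_j\e}+C\eps E .
$$
In view of \eqref{outside}, it follows that
$$
\sqrt{a_j|\partial B_j|}\;|c_j-c_0|
\leq\sqrt{a_jd}\;\|\nabla u\|_{G_j\e}+C\eps E .
$$
Squaring, summing over $j$ and using the last inequality in \eqref{grad}, we
arrive at $\eta^0[c]\leq(1+C\eps)E^2$.
\end{proof}

\section{Proof of Theorem \ref{th1}}\label{sec4}

\subsection{Upper bounds}
Let $1\leq k\leq m$. The map $J$ of Lemma~\ref{lm2} is injective, and
$Jc\in H^1_\theta(Y)$ whenever $c_0=0$ or $\theta=\mathbf{1}$. In the min-max
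principle we take for $V$ the image under $J$ of the span of the first $k$
eigenvectors of $\eta^0$ on $\{c_0=0\}$, and then that of the first $k+1$
eigenvectors on $\CC^{m+1}$. Lemmas~\ref{lm1} and~\ref{lm2} give
\begin{equation}\label{upper}
\lambda_k\e(\theta)\leq\al_k+C\eps\quad\text{for all }\theta,\qquad\quad
\lambda_{k+1}\e(\mathbf{1})\leq\be_k+C\eps .
\end{equation}

\subsection{Lower bounds}
Suppose that a nonzero $u\in H^1(Y)$ satisfies
$$
\eta\e[u]\leq\lambda\|u\|^2\quad\text{and}\quad
\|Pu\|^2\leq\nu^{-1}\eta^0[Pu],\qquad\text{where }\nu\in[\al_1,\infty].
$$
By Lemma~\ref{lm3},
$\|u\|\leq\|Pu\|+\|u-Pu\|\leq(\nu^{-1/2}+C\eps)\sqrt\lambda\,\|u\|$, and hence
\begin{equation}\label{key}
\lambda\geq(\nu^{-1/2}+C\eps)^{-2}.
\end{equation}
We apply this twice.

Let $1\leq k\leq m$ and let $\theta$ be arbitrary. The span of the first $k+1$
eigenfunctions in $H^1_\theta(Y)$ contains some $u\neq0$ for which $Pu$ is
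orthogonal to the first $k$ eigenvectors of $\eta^0$ on $\CC^{m+1}$. By
Lemma~\ref{lm1}, \eqref{key} holds with $\lambda=\lambda_{k+1}\e(\theta)$ and
$\nu=\be_k$.

Let $1\leq k\leq m+1$ and $\theta=-\mathbf{1}$. Antiperiodic functions have
mean zero over $\partial Y$, that is, $(Pu)_0=0$. The span of the first $k$
eigenfunctions contains some $u\neq0$ with $(Pu)_j=0$ also for $1\leq j<k$. So
\eqref{key} holds with $\lambda=\lambda_k\e(-\mathbf{1})$, and with $\nu=\al_k$
if $k\leq m$. If $k=m+1$, then $Pu=0$ and we may take $\nu=\infty$.

Thus, for $1\leq k\leq m$ and some constant $\Lambda>0$,
\begin{equation}\label{lower}
\lambda_{k+1}\e(\theta)\geq\be_k-C\eps\quad\text{for all }\theta,\qquad
\lambda_k\e(-\mathbf{1})\geq\al_k-C\eps,\qquad
\lambda_{m+1}\e(-\mathbf{1})\geq\Lambda\eps^{-2}.
\end{equation}

\subsection{End of the proof}
Constants are periodic, so $\be_0\e=0$. By \eqref{upper} and \eqref{lower}, the
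next band edges in \eqref{floquet} satisfy
\begin{equation}\label{edges}
|\al_k\e-\al_k|+|\be_k\e-\be_k|\leq C\eps\quad(k=1,\dots,m),\qquad
\al_{m+1}\e\geq\Lambda\eps^{-2}.
\end{equation}
For small $\eps$ it follows from \eqref{intervals} that
$$
0=\be_0\e<\al_1\e<\be_1\e<\dots<\al_m\e<\be_m\e<\Lambda\eps^{-2}
\leq\al_{m+1}\e .
$$
Hence the first $m+1$ bands cover $[0,\Lambda\eps^{-2}]$ except for the
intervals $(\al_k\e,\be_k\e)$, $k=1,\dots,m$. The remaining bands lie in
$[\be_m\e,\infty)$ and do not meet these intervals. This proves
Theorem~\ref{th1}, and with it Theorem~\ref{th0}.\qed

\section{Exact location of the gaps}\label{sec5}

The error in \eqref{edges} can be removed by a topological argument, in the
spirit of \cite{CdV}. Exact results are known for the left endpoints of the
gaps of quantum graphs \cite{Kh20} and for both endpoints in the case of
discrete graphs \cite{KM}.

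\begin{corollary}
Under the assumptions of Theorem~\ref{th0} there are step functions
$\mathbf{a},\mathbf{b}\in\Hper$, each with at most $m+1$ values, such that
$\sigma(\mathbf{A})\cap[0,L]=[0,L]\setminus\bigcup_{j=1}^m(\al_j,\be_j)$.
\end{corollary}

\begin{proof}
Let $Q\subset\R^{2m}$ be a closed ball with centre
$p^*=(\al_1,\be_1,\dots,\al_m,\be_m)$ and radius $\delta>0$, all of whose
points satisfy \eqref{intervals}. Carry out the construction for each $p\in Q$,
with the same balls and the same $d$, and put
$\Phi(p)=(\al_1\e,\be_1\e,\dots,\al_m\e,\be_m\e)$. The constants in
\eqref{edges} depend on $p$ only through positive upper and lower bounds for
$\al_j,\be_j,\rho_j$, so they are uniform on $Q$. Fix $\eps$ so small that
$|\Phi(p)-p|\leq\delta$ and $\al_{m+1}\e>L$ for all $p\in Q$.

The numbers $a_j,b_j$ depend continuously on $p$. Multiplying them by factors
from $[\kappa^{-1},\kappa]$ multiplies every Rayleigh quotient, and hence every
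band edge, by a factor from $[\kappa^{-2},\kappa^2]$. Therefore $\Phi$ is
continuous. By Brouwer's theorem, the map $p\mapsto p^*+p-\Phi(p)$ of $Q$ into
itself has a fixed point. At this point $\Phi(p)=p^*$, and \eqref{floquet}
gives the claim.
\end{proof}

\end{document}
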